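\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Morphisms onto Fano fourfolds]
{Boundedness of finite morphisms onto Fano fourfolds without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
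Let $X\not\cong\PP^4$ be a smooth Fano fourfold of Picard number 1 and index at least 2.
Shao and Zhong proved that the surjective morphisms onto $X$ from a fixed smooth Fano fourfold of Picard number 1 have bounded degree.
Their proof and the later one of Kawakami and Totaro both depend on classification theorems for Fano manifolds.
We give a short proof that needs no such classification.
As in the work of Kawakami and Totaro, the point is that Bott vanishing fails on $X$.
We deduce this from Riemann--Roch, Wahl's theorem on twisted vector fields, and two elementary lemmas on pencils and on lines.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties in this paper are complex.
Every projective manifold has finite morphisms of arbitrarily large degree onto a projective space.
Among targets with second Betti number 1, projective space is expected to be alone in this respect.

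\begin{conjecture}[{\cite[Conjecture B]{Ame97}}]\label{conj}
Let $X$ and $Y$ be projective manifolds of dimension $n\ge 2$ with $b_2(X)=b_2(Y)=1$.
Unless $X\cong\PP^n$, the discrete invariants of $X$ and $Y$ bound the degrees of the finite morphisms $Y\to X$.
\end{conjecture}

This is known for threefolds (\cite{Ame97}, \cite{ARV99}) and when $X$ is a quadric (\cite{Ame07}).
Our purpose is to give a simpler proof of the following theorem of Shao and Zhong.

\begin{theorem}[{cf.~\cite[Theorem 1.5]{SZ22}}]\label{thm-main}
Let $X$ and $Y$ be smooth Fano fourfolds of Picard number 1.
Assume that $X$ has index at least 2 and that $X\not\cong\PP^4$.
Then there is an integer $N$, depending only on $Y$, such that $\deg(f)\le N$ for every surjective morphism $f:Y\to X$.
In particular, every surjective endomorphism of $X$ is an automorphism.
\end{theorem}

The proof in \cite{SZ22} treats index 2 by combining Miyaoka's characterization of quadrics (\cite{Miy04}) with a theorem of Hwang and Mok (\cite{HM03}).
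In higher index it uses \cite{Ame07} and the classification of del Pezzo manifolds, with Chern number inequalities for the weighted hypersurfaces and an infinitesimal Noether--Lefschetz argument in degree 5.

The closest work to ours is that of Kawakami and Totaro (\cite[Theorem B]{KT25}), which also covers positive characteristic.
Recall that a projective manifold $X$ satisfies \textit{Bott vanishing} if $H^q(X,\Omega_X^p\otimes L)=0$ for all $p\ge 0$, all $q>0$ and all ample line bundles $L$.
Using the trace of differential forms, they reduce Theorem \ref{thm-main} to the next statement.

\begin{theorem}[{cf.~\cite[Proposition 3.12]{KT25}}]\label{thm-bott}
Let $X\not\cong\PP^4$ be a smooth Fano fourfold of Picard number 1 and index $r\ge 2$.
Then Bott vanishing fails on $X$.
\end{theorem}

Their proof of Theorem \ref{thm-bott} goes through the list of the sixteen families of Picard number 1 and index at least 2.
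It therefore rests on the classification of del Pezzo and Mukai fourfolds (\cite{Fuj90}, \cite{Wil87}, \cite{Muk89}).

We keep the reduction of Kawakami and Totaro, and include its proof.
Our contribution is a direct proof of Theorem \ref{thm-bott}, which runs as follows.
Suppose that Bott vanishing holds.
By Wahl's theorem, the quartic polynomial $\chi(\Omega_X^3(k))$ then vanishes at $k=1,\dots,r-1$.
For $r\ge 4$, its two leading coefficients already give a contradiction.
For $r=2$, Riemann--Roch forces $h^{3,1}(X)>0$, and with the help of a lemma on lines it does the same for $r=3$.
But a non-zero class in $H^1(\Omega_X^3)$ assigns a non-zero section of $\Omega_X^3(2)$ to every pencil in the fundamental linear system, and this produces too many sections.

Beyond Riemann--Roch, Hodge theory and the vanishing theorems of Kodaira and Serre, we quote only two general results, due to Wahl and to Mori (Theorems \ref{thm-wahl} and \ref{thm-mori}).
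We need no projective model of $X$, no bound on its degree, and no smooth member of its fundamental linear system.

\section{Preliminary}

\begin{notation}\label{notation}
Let $X$ be a smooth Fano fourfold of Picard number 1.
\begin{itemize}
\item The group $\Pic(X)$ is infinite cyclic (\cite[Proposition 2.1.2]{IP99}).
We denote its ample generator by $H$ and write $\cF(k):=\cF\otimes\OO_X(kH)$.
Since $H$ is a generator, every member of $|H|$ is reduced and irreducible.

\item The \textit{index} $r$ is defined by $-K_X\sim rH$. Thus $\Omega_X^3(k)\cong T_X(k-r)$.

\item We put $c_i:=c_i(T_X)$ and
$$d:=H^4,\qquad a:=c_2\cdot H^2,\qquad b:=c_3\cdot H,\qquad e:=c_4.$$

\item We put $P(k):=\chi(\Omega_X^3(k))$. By Serre duality, $P(k)=\chi(\Omega_X^1(-k))$.

\item We put $h^{p,q}:=h^q(\Omega_X^p)$.
Kodaira vanishing gives $h^{0,q}=h^{q,0}=0$ for $q>0$, and hence $h^{1,1}=b_2(X)=1$.
As $e$ is the topological Euler characteristic, the symmetries of the Hodge diamond give
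\begin{equation}\label{eq-hodge}
P(0)=-1+h^{2,1}-h^{3,1},\qquad e=4-4h^{2,1}+2h^{3,1}+h^{2,2}.
\end{equation}
\end{itemize}
\end{notation}

Here are the two results that we quote.

\begin{theorem}[{\cite{Wah83}}]\label{thm-wahl}
Let $X$ be a projective manifold of dimension $n$.
If $H^0(X,T_X\otimes L^{-1})\neq 0$ for some ample line bundle $L$, then $X\cong\PP^n$.
\end{theorem}

The second is Mori's theorem that a Fano manifold is covered by rational curves of small degree.
We state it together with the standard facts that a rational curve through a very general point is free, and that the evaluation map is smooth along a free curve.
It is used only in index 3.

\begin{theorem}[{\cite{Mor79}; see \cite[Theorem 3.4, Propositions 4.8 and 4.14]{Deb01}}]\label{thm-mori}
Let $X$ be a Fano manifold of dimension $n$.
There are a smooth variety $B$ and a smooth morphism $u:\PP^1\times B\to X$ such that the degree of $u^*(-K_X)$ on the fibres of $\PP^1\times B\to B$ lies between $1$ and $n+1$.
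\end{theorem}

The following lemma is the basis of the reduction in \cite[Proposition 2.7]{KT25}.

\begin{lemma}\label{lem-trace}
Let $f:Y\to X$ be a finite surjective morphism of projective manifolds, and let $L$ be a line bundle on $X$.
Then the pullback
$$H^q(X,\Omega_X^p\otimes L)\to H^q(Y,\Omega_Y^p\otimes f^*L)$$
is injective for all $p$ and $q$.
\end{lemma}

\begin{proof}
By GAGA we may work with holomorphic forms.
Let $U\subseteq X$ be open and let $\eta$ be a holomorphic $p$-form on $f^{-1}(U)$.
Away from the branch locus, let $\Tr(\eta)$ be the sum of the pullbacks of $\eta$ by the local inverses of $f$.

Over the complement of a subset of codimension at least 2 in $X$, the map $f$ has the local form $(z_1,\dots,z_n)\mapsto(z_1^\nu,z_2,\dots,z_n)$.
Expand $\eta$ in powers of $z_1$.
After summing over the $\nu$ sheets, only the terms in $z_1^{\nu j}$ and $z_1^{\nu j+\nu-1}\dd z_1$ with $j\ge 0$ remain, and these are pullbacks of holomorphic forms.
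Together with Hartogs' theorem, this shows that $\Tr(\eta)$ extends holomorphically to $U$.

We obtain an $\OO_X$-linear map $\Tr:f_*\Omega_Y^p\to\Omega_X^p$ with $\Tr\circ f^*=\deg(f)$.
So $\Omega_X^p\otimes L$ is a direct summand of $f_*(\Omega_Y^p\otimes f^*L)$.
Since $f$ is finite, the lemma follows.
\end{proof}

\section{Failure of Bott vanishing, Proof of Theorem \ref{thm-bott}}

In this section $X$ is as in Theorem \ref{thm-bott}, and we use Notation \ref{notation}.
Since $X\not\cong\PP^4$, Theorem \ref{thm-wahl} gives
\begin{equation}\label{eq-wahl}
H^0(X,\Omega_X^3(k))=0\qquad\text{for all }k<r.
\end{equation}
We need three lemmas.
The first collects the consequences of Riemann--Roch.

\begin{lemma}\label{lem-rr}
The polynomial $P$ has the form $P(k)=\frac{d}{6}(k^4-rk^3+\cdots)$. Moreover:
\begin{enumerate}
\item[(i)] If $r=2$, then $h^0(\OO_X(1))=\frac d2+4$ and
$$P(2)-2P(1)+P(0)=d-16,\qquad 2P(1)=2h^{3,1}-h^{2,2}.$$
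\item[(ii)] If $r=3$, then $h^0(\OO_X(1))=d+3$ and
$$P(2)-2P(1)+P(0)=d-8,\qquad P(1)-2P(0)+P(-1)=2d-8.$$
\end{enumerate}
\end{lemma}

\begin{proof}
The Todd class and the Chern character are
\begin{align*}
\td(X)&=1+\frac{c_1}{2}+\frac{c_1^2+c_2}{12}+\frac{c_1c_2}{24}+\td_4,\\
\ch(\Omega_X^1)&=4-c_1+\frac{c_1^2-2c_2}{2}-\frac{c_1^3-3c_1c_2+3c_3}{6}\\
&\qquad+\frac{c_1^4-4c_1^2c_2+2c_2^2+4c_1c_3-4c_4}{24},
\end{align*}
where $\td_4$ has degree $\chi(\OO_X)=1$. Their product is
$$4+c_1+\frac{c_1^2-2c_2}{3}+\frac{c_1c_2-6c_3}{12}+\Big(4\td_4-\frac{c_1c_3+2c_4}{12}\Big).$$
Since $c_1=rH$, Riemann--Roch for $\OO_X(k)$ and $\Omega_X^1(-k)$ reads
\begin{align*}
\chi(\OO_X(k))&=1+\frac{dk^2(k+r)^2+ak(k+r)}{24},\\
P(k)&=\frac d6k^4-\frac{rd}{6}k^3+\frac{r^2d-2a}{6}k^2+\frac{6b-ra}{12}k+4-\frac{rb+2e}{12}.
\end{align*}
By Kodaira vanishing, $h^0(\OO_X(1))=\chi(\OO_X(1))$ and, as $r\ge 2$, also $\chi(\OO_X(-1))=0$.
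The latter equation determines $a$.

If $r=2$, it gives $a=d+24$. Hence $h^0(\OO_X(1))=\frac d2+4$, and
$$P(0)=4-\frac{b+e}{6},\qquad P(1)=P(0)+\frac b2-12,\qquad P(2)=P(0)+d+b-40.$$
The first identity in (i) follows at once.
We also get $2P(1)=-e-4P(0)$, which equals $2h^{3,1}-h^{2,2}$ by \eqref{eq-hodge}.

If $r=3$, it gives $a=2d+12$. Hence $h^0(\OO_X(1))=d+3$, and the values of $P(k)-P(0)$ at $k=-1,1,2$ are
$$2d-\frac b2-1,\qquad \frac b2-7,\qquad d+b-22,$$
respectively. This proves (ii).
\end{proof}

The next lemma is the key step.
The map $\mu$ in its proof is an analogue of the Gaussian map $s\wedge t\mapsto t\,\dd s-s\,\dd t$, and the final dimension count is the one in Hopf's classical lemma on bilinear maps without zero divisors.

\begin{lemma}\label{lem-pencil}
Let $V:=H^0(X,\OO_X(1))$ and assume that $\dim V\ge 2$.
Let $\cF$ be a vector bundle on $X$ with $H^0(\cF(1))=H^1(\cF(1))=0$ and $H^1(\cF)\neq 0$.
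Then
$$h^0(\cF(2))\ge h^1(\cF)+2(\dim V-2).$$
\end{lemma}

\begin{proof}
Put $A:=H^1(\cF)$, and take the extension
$$0\to\cF\to\cE\to A\otimes\OO_X\to 0$$
whose connecting map $A\to H^1(\cF)$ is the identity.
Since $\cF$ embeds in $\cF(1)$, we have $H^0(\cF)=0$, and therefore $H^0(\cE)=0$.
By assumption, the map $H^0(\cE(1))\to A\otimes V$ is an isomorphism. Let $\sigma$ be its inverse.
For $\alpha\in A$ and $s,t\in V$, the section
$$\mu(\alpha\otimes(s\wedge t)):=t\cdot\sigma(\alpha\otimes s)-s\cdot\sigma(\alpha\otimes t)$$
of $\cE(2)$ maps to zero in $A\otimes\OO_X(2)$.
We have thus defined a linear map
$$\mu:A\otimes{\textstyle\bigwedge^2}V\to H^0(\cF(2)).$$

Suppose that $\mu(\alpha\otimes(s\wedge t))=0$ with $\alpha\neq 0$ and $s\wedge t\neq 0$.
Then $t\cdot\sigma(\alpha\otimes s)$ vanishes along $\mathrm{div}(s)$.
Since $\mathrm{div}(s)$ and $\mathrm{div}(t)$ are distinct prime divisors, $\sigma(\alpha\otimes s)$ itself vanishes along $\mathrm{div}(s)$.
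So $\sigma(\alpha\otimes s)/s$ is a non-zero section of $\cE$, which is impossible.

Consequently, in the projective space of lines in $A\otimes\bigwedge^2V$, the linear subspace $\PP(\ker\mu)$ misses the Segre--Pl\"ucker image of $\PP(A)\times\mathrm{Gr}(2,V)$.
This image is a projective variety of dimension $\dim A-1+2(\dim V-2)$.
The codimension of $\ker\mu$, which is the rank of $\mu$, must exceed that dimension.
\end{proof}

The last lemma is an instance of Bott's observation that the normal bundle of a foliation is flat along its leaves; see \cite{LPT20} for a general study of rational curves tangent to foliations.
We verify it by hand.

\begin{lemma}\label{lem-lines}
If $r=3$, then $H^0(X,\Omega_X^1(1))=0$.
\end{lemma}

\begin{proof}
Let $\theta\in H^0(\Omega_X^1(1))$.
For a local 1-form $\omega$ and a function $g$ we have $g\omega\wedge\dd(g\omega)=g^2\,\omega\wedge\dd\omega$.
So $\theta\wedge\dd\theta$ is a well-defined section of $\Omega_X^3(2)$, and it is zero by \eqref{eq-wahl}.

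Take $u:\PP^1\times B\to X$ as in Theorem \ref{thm-mori}.
The degree of $u^*(3H)$ on the fibres over $B$ lies between 1 and 5, so that of $u^*H$ is 1.
After shrinking $B$, we may identify $u^*\OO_X(1)$ with the pullback of $\OO_{\PP^1}(1)$.
Since $H^0(\PP^1,\Omega^1_{\PP^1}(1))=0$, we can write
$$u^*\theta=x_0\beta_0+x_1\beta_1,$$
where $[x_0:x_1]$ are the coordinates of $\PP^1$ and $\beta_0,\beta_1$ are 1-forms on $B$.
In the chart $x=x_1/x_0$, the equation $\theta\wedge\dd\theta=0$ gives
$$(\beta_0+x\beta_1)\wedge(\dd\beta_0+x\,\dd\beta_1+\dd x\wedge\beta_1)=0.$$
The terms containing $\dd x$ show that $\beta_0\wedge\beta_1=0$.
Thus $\beta_0$ and $\beta_1$ are linearly dependent at each point of $B$, and $u^*\theta$ has a zero on every fibre over $B$.

The zero set of $u^*\theta$ therefore has codimension at most 1.
As $u$ is smooth, this set is the preimage of the zero set of $\theta$, which then has codimension at most 1 as well.
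Hence $\theta$ vanishes along a member of $|jH|$ for some $j\ge 1$, and so it comes from a section of $\Omega_X^1(1-j)$.
This sheaf embeds in $\Omega_X^1$, because $|H|\neq\emptyset$ by Lemma \ref{lem-rr}.
Since $h^{1,0}=0$, we conclude that $\theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bott}]
Suppose that $X$ satisfies Bott vanishing. Then
$$P(-1)=h^0(\Omega_X^1(1))\qquad\text{and}\qquad P(k)=h^0(\Omega_X^3(k))\quad\text{for }k\ge 1.$$
By \eqref{eq-wahl}, we get $P(1)=\cdots=P(r-1)=0$.
Moreover, $H^0(\Omega_X^3(1))=H^1(\Omega_X^3(1))=0$.
If $r=2$ or $3$, then $h^0(\OO_X(1))\ge 2$ by Lemma \ref{lem-rr}, and Lemma \ref{lem-pencil} with $\cF=\Omega_X^3$ yields
\begin{equation}\label{eq-key}
h^{3,1}>0\quad\Longrightarrow\quad P(2)\ge h^{3,1}+2\big(h^0(\OO_X(1))-2\big).
\end{equation}

\smallskip
\noindent\textit{Case $r=2$.}
Since $P(1)=0$, Lemma \ref{lem-rr}\,(i) gives $2h^{3,1}=h^{2,2}$, which is positive because the class of $H^2$ is non-zero.
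So \eqref{eq-key} gives $P(2)\ge h^{3,1}+d+4$.
However, by Lemma \ref{lem-rr}\,(i) and \eqref{eq-hodge},
$$P(2)=d-16-P(0)=h^{3,1}+d-15-h^{2,1}.$$
This is a contradiction.

\smallskip
\noindent\textit{Case $r=3$.}
Here $P(1)=P(2)=0$, and $P(-1)=0$ by Lemma \ref{lem-lines}.
Lemma \ref{lem-rr}\,(ii) gives $P(0)=d-8=4-d$, so $P(0)=-2$.
By \eqref{eq-hodge}, $h^{3,1}=h^{2,1}+1>0$.
Then \eqref{eq-key} gives $P(2)>0$, a contradiction.

\smallskip
\noindent\textit{Case $r\ge 4$.}
By Lemma \ref{lem-rr}, the four roots of $P$ add up to $r$.
Three of them are $1,2,3$, so
$$P(k)=\frac d6(k-1)(k-2)(k-3)(k-r+6).$$
If $r\ge 5$, this contradicts $P(r-1)=0$.
If $r=4$, it gives $h^0(\Omega_X^1(1))=P(-1)=-4d<0$, which is absurd.
\end{proof}

\begin{remark}
By the Hodge index theorem, $h^{2,2}-2h^{3,1}$ is the signature of $X$.
The second identity of Lemma \ref{lem-rr}\,(i) is thus a case of the known relation
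$$\mathrm{sign}(M)=24\,\hat A(M)-\hat A(M,TM\otimes\mathbb{C})$$
for 8-manifolds, familiar from the theory of elliptic genera (cf.~\cite{HBJ92}).
\end{remark}

\section{Proof of Theorem \ref{thm-main}}

It remains to carry out the reduction of Kawakami and Totaro.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $H_Y$ be the ample generator of $\Pic(Y)$.
By Serre vanishing, there is an integer $m_0>0$, depending only on $Y$, such that
$$H^q(Y,\Omega_Y^p(jH_Y))=0\qquad\text{for all }p\ge 0,\ q>0\text{ and }j\ge m_0.$$
By Theorem \ref{thm-bott}, we have $H^q(X,\Omega_X^p(k))\neq 0$ for some $p\ge 0$, $q>0$ and $k>0$.

Let $f:Y\to X$ be a surjective morphism and write $f^*H\sim mH_Y$.
Since $f^*H$ is nef and big, we have $m>0$.
Thus $f^*H$ is ample and $f$ is finite.
Lemma \ref{lem-trace} gives $H^q(Y,\Omega_Y^p(kmH_Y))\neq 0$, so $m\le km<m_0$.
Therefore
$$\deg(f)=\frac{m^4H_Y^4}{H^4}\le m_0^4H_Y^4=:N.$$

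Finally, let $f$ be a surjective endomorphism of $X$.
The bound with $Y=X$ applies to all the iterates of $f$, so $\deg(f)=1$.
A finite birational morphism onto a normal variety is an isomorphism.
\end{proof}

\begin{remark}
The argument says nothing in index 1, where the vanishing of $\chi(\OO_X(-1))$ and of $P(1)$ is no longer available.
For thirty-two known families of index 1, Wang has shown by computation that Bott vanishing fails (\cite{Wan26}).
\end{remark}

\end{document}
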